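\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\del}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\begin{center}
{\Large\bf Flat-topped peakons and smooth localized solutions\\
of the Camassa--Holm type equation\\ with two dependent variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}: We study the two-component Camassa--Holm (CH2) equations in the sector of negative coupling, where the energy is indefinite. We first extend the $N$-peakon solutions, which have zero density, to a $3N$-parameter family of global solutions in which each peak is opened into a crest of arbitrary mass. Then we construct real analytic solutions with positive density that lie in every Sobolev space $H^m(\RR)$ and exist for all real times. We prove that, as $t\to\pm\infty$, they split into infinitely many flat-topped waves with prescribed speeds. We finally exhibit solutions of this class whose plateaus become arbitrarily wide, so that resolution into peakons fails.

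\section{Introduction}

The CH2 equations
\begin{equation}\label{ch2}
(v-v_x)_t=(-2u+v^2-vv_x)_x,\qquad (u+u_x)_t=(2uv+u_xv)_x
\end{equation}
were derived by Liu and Zhang \cite{LZ} and by Falqui \cite{F}, after related work of Olver and Rosenau \cite{OR}. (The parameter in \cite{F} has been scaled to $1$.) Falqui gave a Lax pair for them and described peakons, finite gap solutions, and discontinuous solutions on the manifold $u=0$.

The sign of $Q=(v-v_x)^2+4(u+u_x)$ is preserved by the flow. With $U=-v$, $m=U-U_{xx}$ and $Q=-\sigma\rho^2$, $\sigma=\pm1$, one obtains
\begin{equation}\label{std}
m_t+Um_x+2U_xm+\sigma\rho\rho_x=0,\qquad \rho_t+(U\rho)_x=0 .
\end{equation}
For $\sigma=1$ this is a shallow water model \cite{CI} with positive energy, and it has a global theory of weak solutions \cite{GHR}. For $\rho=0$ it is the Camassa--Holm (CH) equation. All the $N$-peakon solutions of \cite{F} lie on this reduction. There they are known explicitly \cite{BSS}, and solutions whose momentum is a finite measure split asymptotically into peakons \cite{ET}.

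We deal with $\sigma=-1$, the sector in which the negative hierarchy of \cite{F} is real. The conserved energy $\int(U^2+U_x^2-\rho^2)\,dx$ now gives no a priori bound. Local well-posedness in Sobolev spaces and examples of blow-up are due to Escher, Lechtenfeld and Yin \cite{ELY}. Multi-kink and multi-soliton solutions were found in \cite{CLZ,Wu,AGZ,Ma,KP}, but they live on a nonzero background. The problem of multi-peakon solutions with $\rho\neq0$ is raised in \cite{CLZ,Ma}. Single traveling waves with a plateau, akin to the stumpons of \cite{Le}, appear in \cite{Mo}. To our knowledge, no smooth solution with $\rho\not\equiv0$ that vanishes at infinity and exists for all real $t$ has been published.

In this paper we construct such solutions and determine their long time behavior. First we obtain, for every $N$, exponentially localized $N$-peakon solutions that carry mass (Theorem \ref{thm:N}). Those of \cite{F} with positive amplitudes are the case of zero masses. Then we construct real analytic solutions on $\RR^2$ in which $U$ and $\rho$ are positive and decay like $|x|^{-a}$, for any prescribed $a\in(0,1)$ (Theorem \ref{thm:smooth}). For $a>1/2$ they belong to all Sobolev spaces. Finally we prove that they resolve into flat-topped waves, and that the plateaus can widen without bound, in contrast with the CH case (Theorem \ref{thm:asy}). We make no claim of stability for these solutions.

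Our starting point is the multi-kink formula of Chen, Liu and Zhang \cite{CLZ}, written with Jacobi matrices as in the theory of the Toda lattice \cite{Mos} and of peakons \cite{BSS}. Limits of infinitely many solitons were taken for KdV in \cite{GKZ}, and infinite peakon solutions of CH are studied in \cite{CEK}. What is new here is a way of gluing kinks across vacuum, and estimates on an infinite kink limit that yield decay at both ends and control it for large times.

\section{Some remarks on the CH2 equations}\label{sec:2}

Put $U=-v$, $L=-4u$ and $B=U-U_x$. Then \eqref{ch2} reads
\begin{equation}\label{UL}
B_t+(UB+\tfrac12L)_x=0,\qquad (L+L_x)_t+\big(U(2L+L_x)\big)_x=0,
\end{equation}
and $Q=B^2-L-L_x$. Let a prime denote $\del_t+U\del_x$. The first equation gives $(B^2)'=-2U_xB^2-BL_x$, and the second says $(L+L_x)'=-2U_x(L+L_x)-BL_x$. Given the first, the second is therefore equivalent to $Q'=-2U_xQ$. So every smooth solution of
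\begin{equation}\label{sys}
B_t+(UB+\tfrac12L)_x=0,\qquad L+L_x=B^2-\rho^2,\qquad \rho_t+(U\rho)_x=0
\end{equation}
solves \eqref{UL}. Applying $1+\del_x$ to the first equation gives \eqref{std} with $\sigma=-1$. We shall keep in mind the following points.

\begin{description}
\item[i)] Let $U,L,\rho$ be piecewise smooth and solve \eqref{sys} on each piece. Suppose that the interfaces are curves $\dot x=U$, across which $U$ and $L$ are continuous. Then \eqref{UL} and \eqref{sys} hold in the sense of distributions. Indeed, each conservation law has the form $A_t+(UA+F)_x=0$ with $F$ continuous.

\item[ii)] Positivity of $m$ and $\rho$ does not prevent blow-up. On the reduction $u=0$ of \cite{F} we have $\rho=B$, $U=\int_x^\infty e^{x-y}\rho\,dy$ and $\rho'=\rho(\rho-U)$. If $\rho\ge0$ has finite mass $M>0$ and maximum $\bar\rho$, then $U\le\bar\rho(1-e^{-M/\bar\rho})$. Hence $d\bar\rho/dt\ge\bar\rho^{\,2}e^{-M/\bar\rho}$, and $\bar\rho$ blows up. The datum $\rho=1/\cosh(x/2)$ has $m=\rho+\rho_x>0$, so the sign condition on $m$ put forward in the preprint \cite{G} cannot suffice by itself. Backward in time these solutions stay bounded on bounded time intervals, since $-\rho'\le M\rho$. This is why we ask for existence in both time directions.
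\end{description}

\section{From the Toda lattice to the CH2 equations}\label{sec:3}

Fix $k_1>\dots>k_N>0$ and $c_1,\dots,c_N>0$, and put
\[
w_j=c_j\,e^{k_jt+s/k_j},\qquad
\tau_n=\sum_{|I|=n}\Delta(I)^2\prod_{j\in I}w_j,\qquad H_n=\frac{\tau_{n+1}}{\tau_n}.
\]
Here $I\subset\{1,\dots,N\}$ and $\Delta(I)$ is the Vandermonde determinant of $(k_j)_{j\in I}$. We set $H_N=0$ and $1/H_{-1}=0$. A superscript $[p]$ means that $w_j$ is replaced by $k_j^pw_j$.

Let $P_n$ be the monic orthogonal polynomials of the measure $\sum w_j\delta_{k_j}$, with $P_N(z)=\prod(z-k_j)$. The squared norm of $P_n$ is $H_n$, and Heine's formula gives $(-1)^nP_n(0)=\tau_n^{[1]}/\tau_n$. In the basis $p_n=P_n/\sqrt{H_n}$, $0\le n\le N-1$, multiplication by the variable is a positive definite Jacobi matrix $J$. Its entries are $J_{nn}=b_n$ and $J_{n-1,n}=a_n$, with $a_n^2=H_n/H_{n-1}$. Its unit eigenvectors are $\varphi^j=(\sqrt{w_j}\,p_n(k_j))_n$. We write $G=J^{-1}$.

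If the weights vary according to $\del w_j=f(k_j)w_j$, and $F=f(J)$, differentiating the orthogonality relations gives
\begin{equation}\label{var}
\begin{gathered}
\del\log H_n=F_{nn},\qquad \del P_n=-\sqrt{H_n}\sum_{i<n}F_{ni}\,p_i,\\
\del b_n=a_{n+1}F_{n,n+1}-a_nF_{n,n-1}.
\end{gathered}
\end{equation}
The $t$-flow is the case $F=J$, and the $s$-flow is the case $F=G$.

We shall use a classical reflection \cite{dBS}. For $w_j^*=1/\big(w_j\prod_{i\ne j}(k_j-k_i)^2\big)$, passing to complementary subsets gives $\tau_n=\tau_N\tau^*_{N-n}$. Thus $H_n=1/H^*_{N-1-n}$, the signs of $s$ and $t$ are reversed, and $J^*$ is $J$ read in the opposite order.

\subsection{The kink solutions}

Fix $n$ with $0\le n\le N-1$ and define
\begin{equation}\label{kink}
x=\log H_n,\qquad U=\del_tx=b_n,\qquad \frac1\rho=\del_sx=G_{nn},\qquad L=4a_{n+1}^2 .
\end{equation}
Since $G_{nn}\ge1/k_1$, the map $s\mapsto x$ is a diffeomorphism of $\RR$. We regard $U,\rho,L$ as functions of $(x,t)$. Then $\del_x=\rho\,\del_s$, and the prime is the $t$-derivative at fixed $s$.

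Let $J_<$ and $J_>$ be the blocks of $J$ with indices $<n$ and $>n$, and put
\[
r(z)=a_n^2\,(J_<-z)^{-1}_{n-1,n-1},\qquad \ell(z)=a_{n+1}^2\,(J_>-z)^{-1}_{n+1,n+1},
\]
\[
d(z)=U-z-r(z)=-P_{n+1}(z)/P_n(z).
\]
An empty block contributes $0$. Without an argument, $r,\ell,d$ denote the values at $z=0$, so $r,\ell\ge0$. Block inversion gives
\begin{equation}\label{schur}
(J-z)^{-1}_{nn}=\frac1{U-z-\ell(z)-r(z)},
\end{equation}
\begin{equation}\label{G}
a_{n+1}G_{n,n+1}=-\frac\ell\rho,\qquad a_nG_{n,n-1}=-\frac r\rho,\qquad a_{n+1}^2G_{n+1,n+1}=\frac{\ell d}\rho .
\end{equation}

\begin{prop}\label{prop:kink}
The functions \eqref{kink} solve \eqref{sys}. Moreover
\begin{equation}\label{Ulr}
U=\rho+\ell+r,\qquad U_x=r-\ell,
\end{equation}
both $Y=\ell$ and $Y=d$ satisfy
\begin{equation}\label{ric0}
Y'=\tfrac14L-Y(U-Y),
\end{equation}
and
\begin{equation}\label{edge}
e^xd=H_n^{[1]},\quad e^{-x}r=\frac1{H_{n-1}^{[1]}},\quad
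e^x\ell=H_{n+1}^{[-1]},\quad e^{-x}(U-\ell)=\frac1{H_n^{[-1]}} .
\end{equation}
\end{prop}

\begin{proof}
The first identity in \eqref{Ulr} is \eqref{schur} at $z=0$. The second follows from \eqref{var} and \eqref{G}. Hence $d=\rho+\ell$ and $B=d+\ell$.

The equality of the mixed derivatives of $x$ is $\rho'=-\rho U_x$, the third equation of \eqref{sys}. From $\del_s\log L=G_{n+1,n+1}-G_{nn}$ and \eqref{G} we get $L+L_x=4\ell d=B^2-\rho^2$. (For $n=N-1$ both sides vanish.)

By \eqref{var}, $P_n'=-a_n^2P_{n-1}$, which gives $d'=a_{n+1}^2-rd$. This is \eqref{ric0} for $d$. Subtracting $\rho'=\rho(\ell-r)$ gives \eqref{ric0} for $\ell$. Adding the two,
\[
B'+U_xB+\tfrac12L_x=\tfrac12L-UB+d^2+\ell^2+U_xB+2\ell d-\tfrac12L=0,
\]
which is the first equation of \eqref{sys}.

Heine's formula gives $d=H_n^{[1]}/H_n$. Since $r$ is $a_n^2$ divided by the value of $d$ at index $n-1$, we also have $r=H_n/H^{[1]}_{n-1}$. The last two formulas in \eqref{edge} are the reflections of these.
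\end{proof}

\subsection{Riccati equations}

Let $\mu_j=(\varphi^j_n)^2$. Then $\sum\mu_j=1$, $U=\sum\mu_jk_j$ and $1/\rho=\sum\mu_j/k_j$. The other negative moments of $\mu$ control all derivatives of the solution. Write $\ell(z)=\sum\ell_iz^i$ and $r(z)=\sum r_iz^i$, and put $X_i=\rho^{i-1}\ell_i$, $Y_i=\rho^{i-1}r_i$.

\begin{prop}\label{prop:der}
Let $1\le n\le N-2$. For every $m\ge0$, the quotients $\del_x^m\rho/\rho$ and $\del_x^mU/\rho$ are polynomials in the $X_i,Y_i$, with coefficients depending only on $m$. The $X_i,Y_i$ are nonnegative, $X_0+Y_0\le U/\rho$, and
\[
X_i+Y_i\le\rho^{i+1}\sum_j\mu_jk_j^{-i-1}\qquad(i\ge1).
\]
\end{prop}

\begin{proof}
The three-term recurrence and $GJ=1$ give, for $q=n,n+1$,
\[
z\sum_{i\le n}G_{qi}\,p_i(z)=\delta_{qn}\,p_n(z)+a_{n+1}\big(G_{qn}\,p_{n+1}(z)-G_{q,n+1}\,p_n(z)\big).
\]
Put $R=r(z)-r$, so that $d(z)=d-z-R$. By \eqref{var} and \eqref{G},
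\[
z\,\del_x\log P_n(z)=-R,\qquad z\,\del_x\log P_{n+1}(z)=\ell\,\big(1-d/d(z)\big).
\]
Thus $z\,\del_xd(z)=\ell\,(d(z)-d)+R\,d(z)$. With \eqref{Ulr} this becomes the first of the equations
\begin{equation}\label{ric}
\begin{split}
z\,(1-\del_x)\,r(z)&=(r(z)-r)\,(\rho+r-r(z)),\\
z\,(1+\del_x)\,\ell(z)&=(\ell(z)-\ell)\,(\rho+\ell-\ell(z)),
\end{split}
\end{equation}
and the second is its reflection. Expanding the first in $z$,
\[
\del_xr_i=r_i-\rho\,r_{i+1}+\sum_{p=1}^ir_p\,r_{i+1-p},
\]
and the same holds for $-\del_x\ell_i$ with $\ell$ in place of $r$. With \eqref{Ulr} we obtain $\rho_x=\rho\,(Y_1-X_1)$. It follows that $\del_xX_i$ and $\del_xY_i$ are universal polynomials in the $X$'s and $Y$'s. Since $U=\rho(1+X_0+Y_0)$, the first claim is proved.

The $\ell_i,r_i$ are nonnegative because $J_<$ and $J_>$ are positive definite. By \eqref{schur},
\[
\sum_j\frac{\mu_j}{k_j-z}=\Big(\rho-z-\sum_{i\ge1}(\ell_i+r_i)z^i\Big)^{-1}.
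\]
The coefficient of $z^i$ on the right is at least $\rho^{-2}(\ell_i+r_i)$, which gives the bound.
\end{proof}

\noindent{\bf Remark}. The second equation in \eqref{ric} is the Riccati form of the Lax operator of \cite{F}, with $h=-\ell(z)$ and $\lambda=-z$.

\section{Solutions}

The kinks \eqref{kink} tend to nonzero constants as $x\to\pm\infty$. We now localize them in two different ways.

\subsection{Flat-topped peakons}

Choose $s_0\ge s_1\ge\dots\ge s_N$ and put
\[
x_n(s,t)=\log H_n^{[-2n]}(s,t),\qquad s_{n+1}\le s\le s_n,\quad 0\le n\le N-1 .
\]
We call the range of $x_n(\cdot,t)$ the $n$-th \emph{crest}. On it we define $U,\rho,L$ by \eqref{kink}, with the weights $k_j^{-2n}w_j$. Its mass $\int\rho\,dx$ is $M_n=s_n-s_{n+1}$.

In the gap between crests $n+1$ and $n$, for $-1\le n\le N-1$, we put
\begin{equation}\label{gap}
\rho=0,\qquad U=\alpha e^x+\beta e^{-x},\qquad L=4\dot\beta e^{-x}-4\beta^2e^{-2x},
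\end{equation}
\[
\alpha=1/H_n^{[-2n-1]}(s_{n+1},t),\qquad \beta=H_{n+1}^{[-2n-1]}(s_{n+1},t).
\]
The gaps $n=-1$ and $n=N-1$ are half-lines.

\begin{theorem}\label{thm:N}
For all $t\in\RR$ the crests are disjoint and ordered from right to left. The functions $U$ and $L$ are continuous, and $(U,\rho,L)$ solves \eqref{UL} and \eqref{sys} on $\RR^2$ in the sense of distributions, with $0\le\rho\le U\le k_1$ and $|U_x|\le U$.

As $t\to\pm\infty$, the $n$-th crest is given by
\begin{equation}\label{shift}
x_n=k_jt+\frac s{k_j}+\log c_j+2\sum_{i:\ \pm(k_i-k_j)>0}\log\Big|1-\frac{k_i}{k_j}\Big|+O(e^{-c|t|})
\end{equation}
for some $c>0$, where $j=n+1$ for $t\to+\infty$ and $j=N-n$ for $t\to-\infty$. If $\Lambda_j(t)$ denotes this crest, then $\rho\to k_j$ on it, and
\[
\sup_x\Big|U-\sum_{j=1}^Nk_j\,e^{-\dist(x,\Lambda_j(t))}\Big|\to0 .
\]
\end{theorem}

\begin{proof}
Let $n\le N-2$. The monic polynomial $zP_n^{[-2n]}(z)$ has squared norm $H_n^{[-2n]}$ for the weights $k_j^{-2n-2}w_j$. It vanishes at $0$, whereas the orthogonal polynomials have positive zeros, so it is not the monic polynomial of least norm. Hence $x_{n+1}<x_n$ at $s=s_{n+1}$, which gives the ordering.

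In a gap, $B=2\beta e^{-x}$, $L+L_x=B^2$ and $UB+L/2=2\alpha\beta+2\dot\beta e^{-x}$. So \eqref{sys} holds there. By \eqref{edge},
\[
(\alpha e^x,\beta e^{-x})=
\begin{cases}
(U-\ell,\ \ell)&\text{at the left end of crest }n,\\
(U-d,\ d)&\text{at the right end of crest }n+1,
\end{cases}
\]
where the right hand sides are computed on the crest. Thus $U$ is continuous. The ends of a crest have constant $s$, so they move with velocity $U$.

Along either end, $Y=\beta e^{-x}$ satisfies $Y'=\dot\beta e^{-x}-UY$. The value of $L$ in \eqref{gap} is therefore $4(Y'+UY-Y^2)$. By \eqref{ric0} this is also its value on the crest, so $L$ is continuous. Point i) of Section \ref{sec:2} now applies. The bounds follow from \eqref{Ulr} on the crests, and from $\alpha,\beta\ge0$ and the convexity of $U$ in the gaps.

As $t\to+\infty$, the term $I=\{1,\dots,n\}$ dominates $\tau_n$, uniformly for $s\in[s_N,s_0]$. As $t\to-\infty$, the term $I=\{N-n+1,\dots,N\}$ does. This gives \eqref{shift}, together with its first derivatives in $s$ and $t$. Hence $U,\rho\to k_j$ on the crest. The lengths of the gaps tend to infinity, and in a gap $U$ is the solution of $U_{xx}=U$ fixed by its end values. The last claim follows.
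\end{proof}

\noindent{\bf Remarks. 1)} The parameters are $k_j$, $c_j$ and $M_n\ge0$. When all the masses vanish, $U=\sum_n(\del_sx_n)^{-1}e^{-|x-x_n|}$ is an $N$-peakon solution of \cite{F}, in the explicit form of \cite{BSS}.

\noindent{\bf 2)} Speeds are exchanged in the collisions, but masses keep their order. So the wave of speed $k_j$ comes in with width $M_{N-j}/k_j$ and leaves with width $M_{j-1}/k_j$.

\subsection{Smooth localized solutions}

We now let both $n$ and $N-n$ tend to infinity in \eqref{kink}. Fix $\gamma>0$ and $\kappa>\max(1,\gamma)$. Take sequences $k_j,\theta_j$, $j\ge1$, such that for some $C_0$
\begin{equation}\label{hyp}
C_0^{-1}\le j^\gamma k_j\le C_0,\qquad k_j-k_{j+1}\ge C_0^{-1}j^{-C_0},\qquad C_0^{-1}\le j^{-\kappa}\theta_j\le C_0 .
\end{equation}
Let $\sigma_j=1$ for odd $j$ and $\sigma_j=-1$ for even $j$, and put
\[
\psi_j=k_jt+s/k_j-\sigma_j\theta_j .
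\]
A finite set $S$ of positive integers has \emph{charge} $\sum_{j\in S}\sigma_j$ and \emph{weight}
\[
W(S)=\prod_{i<j\ \text{in}\ S}|k_i-k_j|^{2\sigma_i\sigma_j}\prod_{j\in S}e^{\sigma_j\psi_j}.
\]
Let $T_q(s,t)$ be the sum of the weights of all sets of charge $q$.

\begin{theorem}\label{thm:smooth}
The functions $T_q$ are entire, and the formulas
\begin{equation}\label{inf}
x=\log\frac{T_1}{T_0},\qquad U=\del_tx,\qquad \rho=\frac1{\del_sx},\qquad L=\frac{4\,T_2T_0}{T_1^2}
\end{equation}
define a real analytic solution of \eqref{sys} for all $(x,t)\in\RR^2$, with $0<\rho\le U\le k_1$ and $|U_x|\le U$. Uniformly for $t$ in bounded sets, and for every $m\ge0$,
\begin{equation}\label{decay}
\rho\ge c\,(1+|x|)^{-\gamma/\kappa},\qquad |\del_x^mU|+|\del_x^m\rho|\le C_m(1+|x|)^{-\gamma/\kappa}.
\end{equation}
In particular, if $\kappa<2\gamma$, then $U,\rho,L\in C^1(\RR;H^m(\RR))$ for every $m$.
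\end{theorem}

For example, $k_j=1/j$ and $\theta_j=j^{3/2}$ give a solution decaying like $|x|^{-2/3}$.

To prepare the proof, we truncate by allowing only $S\subset\{1,\dots,N\}$. The case $N=\infty$ means no truncation. Let $E$ be the set of even indices $\le N$, and call the levels in the symmetric difference $I=E\triangle S$ \emph{filled}, and the others \emph{empty}. For finite $N$, choose in Section \ref{sec:3}
\[
n=|E|,\qquad c_j=e^{-\sigma_j\theta_j}\prod_{i\in E,\ i\ne j}(k_j-k_i)^{-2}.
\]
Then $|I|=n+q$, where $q$ is the charge of $S$. Moreover $\Delta(I)^2\prod_{j\in I}w_j$ equals $W(S)$ times the same expression for $I=E$. So the truncation of \eqref{inf} is exactly the kink \eqref{kink}.

For $q=0,1$, let $\PP_q$ be the probability $W(S)/T_q$ on sets of charge $q$, and put
\[
f_j=\PP_0(j\in I),\qquad g_j=\PP_1(j\notin I).
\]
For finite $N$ we have $\PP_q(j\in I)=\del\log\tau_{n+q}/\del\log w_j$. Hence \eqref{var} gives
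\begin{equation}\label{fg}
f_j=\|\varphi^j_<\|^2,\qquad g_j=\|\varphi^j_>\|^2,\qquad \mu_j=1-f_j-g_j,
\end{equation}
where $\varphi^j_<$ and $\varphi^j_>$ are the parts of $\varphi^j$ with indices $<n$ and $>n$. For $N=\infty$ we define $\mu_j$ by the last formula.

By \eqref{hyp}, $\log|k_i-k_j|=O(\log m)$ for distinct $i,j\le m$. Therefore, if $\max S\le m$,
\begin{equation}\label{toggle}
\text{filling an empty level $j\le m$ multiplies $W$ by }\ e^{\psi_j+O(m\log m)} .
\end{equation}
Constants below do not depend on $N$.

\begin{lemma}\label{lem}
There are $c,\delta>0$ and $C_1,C_2\ge1$ such that the following holds for $q=0,1$ and $N\le\infty$.
\begin{description}
\item[a)] If $h\ge\max(1,|s|^{1/(\kappa-\gamma)},|t|^{1/\kappa})$ and $m\ge C_1h$, then $\PP_q(\max S\ge m)\le Ce^{-cm^\kappa}$.
\item[b)] Let $h=|s|^{1/(\kappa-\gamma)}\ge C_2\max(1,|t|^{1/\kappa})$, $N\ge C_1h$ and $j\le\delta h$. Then $\PP_q(j\in I)\le e^{-ch^\kappa}$ if $s>0$, and $\PP_q(j\notin I)\le e^{-ch^\kappa}$ if $s<0$.
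\end{description}
\end{lemma}

\begin{proof}
a) Let $\max S=m$. If $S$ contains an index of parity opposite to $m$, remove $m$ and the least such index. Otherwise $q=1$ and $S=\{m\}$, and we replace $S$ by $\{1\}$. The resulting set $S'$ has the same charge, and arises from at most $m$ such sets $S$. For $i\le m$,
\[
|k_it+s/k_i|\le Ch^{\kappa-\gamma}m^\gamma\le CC_1^{\gamma-\kappa}m^\kappa .
\]
By \eqref{toggle}, then,
\[
W(S)\le W(S')\exp\big(-\theta_m+CC_1^{\gamma-\kappa}m^\kappa+Cm\log m\big).
\]
Since $\kappa>\max(1,\gamma)$, for $C_1$ large we get $\PP_q(\max S=m)\le e^{-cm^\kappa}$. Now sum over $m$.

b) Let $s>0$ and $D=\delta_1h$, with $\delta_1\le1/4$. Call $i$ \emph{favorable} if it is odd and $D<i\le4D$, or even and $i>D$. For favorable $i$ and for $j\le\delta h$,
\[
\psi_i\ge\big(C_0^{-1}\delta_1^\gamma-C_0(4\delta_1)^\kappa\big)h^\kappa-k_1|t|,\qquad
\psi_j\le C_0(\delta^\gamma+\delta^\kappa)h^\kappa+k_1|t| .
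\]
Choose $\delta_1$ small, then $\delta<\delta_1$ small, then $C_2$ large. We obtain $\psi_i-\psi_j\ge c_1h^\kappa$ with $c_1>0$, and $D>2$.

Some favorable level is empty. Otherwise $S$ would contain all odd integers in $(D,4D]$ and no even integer above $D$, so its charge would be at least $D-1>1$.

Suppose $j\in I$ and $\max S\le C_1h$. Empty the level $j$ and fill the least empty favorable level, which is at most $C_1h$. This preserves the charge and multiplies $W$ by at least $\exp(c_1h^\kappa-Ch\log h)$. Each set is obtained at most $C_1h$ times. Together with a), this proves the claim, after enlarging $C_2$ and decreasing $c$.

For $s<0$, exchange odd with even, filled with empty, and $\psi$ with $-\psi$. If no favorable level were filled, the charge would be at most $3/2-D<0$. The rest is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
For complex $s,t$, \eqref{hyp} gives
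\[
|W(S)|\le\prod_{j\in S}\exp\big(Cj\log(j+1)+C|t|+C|s|j^\gamma-\theta_j\big).
\]
The factors are summable in $j$, locally uniformly in $(s,t)$. So the truncated $T_q$ converge locally uniformly on $\mathbb C^2$ to entire functions, which are positive on $\RR^2$. On $\RR^2$ the truncated $x$ and $L$ converge with all their derivatives, and $f_j,g_j$ converge as well.

The inequality $\del_sx\ge1/k_1$ passes to the limit, so $s\mapsto x$ is an analytic diffeomorphism of $\RR$. The equations \eqref{sys}, written in the variables $(s,t)$, pass to the limit too. So do \eqref{Ulr} and the bounds $\ell,r\ge0$, $U\le k_1$ and $L\le4k_1^2$.

Let $t$ be bounded, $|s|$ large, $h=|s|^{1/(\kappa-\gamma)}$ and $C_1h\le N<\infty$. By \eqref{fg}, $\mu_j=\PP_1(j\in I)-\PP_0(j\in I)$. Lemma \ref{lem} b) gives $\mu_j\le e^{-ch^\kappa}$ for $j\le\delta h$. Lemma \ref{lem} a) gives $\mu_j\le Ce^{-cj^\kappa}$ for $j\ge C_1h$. The remaining $k_j$ are comparable to $h^{-\gamma}$. Hence
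\[
\sum_j\mu_jk_j^p\le C_p\,h^{-\gamma p}\qquad\text{for every real }p .
\]
Taking $p=\pm1$, we get $ch^{-\gamma}\le\rho\le U\le Ch^{-\gamma}$. All the $X_i,Y_i$ of Proposition \ref{prop:der} are then bounded, so $|\del_x^mU|+|\del_x^m\rho|\le C_mh^{-\gamma}$.

These estimates persist as $N\to\infty$. Integrating $\del_sx=1/\rho$ shows that $|x|$ is comparable to $h^\kappa$. This proves \eqref{decay} for large $|s|$, and compactness takes care of the rest.

Since $L$ is bounded, $L=\int_{-\infty}^xe^{y-x}(B^2-\rho^2)\,dy$, so $L$ obeys the upper bounds in \eqref{decay}. If $\kappa<2\gamma$, dominated convergence gives continuity in $t$ with values in every $H^m$. Differentiability then follows from \eqref{sys}.
\end{proof}

\subsection{Long time behavior}

\begin{theorem}\label{thm:asy}
For every solution of Theorem \ref{thm:smooth} there are compact intervals $\Lambda_j(t)$, possibly reduced to points, with the following properties as $t\to\pm\infty$. For each $j$, all points of $\Lambda_j(t)$ are $k_jt+o(|t|)$. Moreover
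\begin{equation}\label{res}
\sup_x\Big|\,U(x,t)-\sup_{j\ge1}k_j\,e^{-\dist(x,\Lambda_j(t))}\Big|\to0,
\end{equation}
and $\rho\to0$ uniformly outside $\bigcup_j\Lambda_j(t)$.

If $k_j=j^{-\gamma}$ and $\kappa>\gamma+4$, then for each $j$ the length of $\Lambda_j(t)$ exceeds $|t|^{1/\kappa}$ outside a set of times of density zero.
\end{theorem}

\begin{proof}
For large $|t|$ put $h=C_2|t|^{1/\kappa}$, $s_*=h^{\kappa-\gamma}$ and $m_*=2C_1h$. Both $s_*$ and $h\log h$ are $o(|t|)$.

\emph{Step 1: position of the waves.} Let $|s|\le(2h)^{\kappa-\gamma}$ and $j\le m_*$. Among sets with $\max S\le m_*$, filling the level $j$ is a bijection from those of charge $0$ with $j\notin I$ to those of charge $1$ with $j\in I$. By \eqref{toggle}, Lemma \ref{lem} a) and $e^x=T_1/T_0$,
\begin{equation}\label{occ}
1-g_j\le e^{\psi_j-x+Ch\log h}+Ce^{-ch^\kappa},\qquad
1-f_j\le e^{x-\psi_j+Ch\log h}+Ce^{-ch^\kappa}.
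\end{equation}
For fixed $j$ we have $\psi_j=k_jt+o(|t|)$. So for every $\nu>0$, uniformly in $s$,
\begin{equation}\label{dec}
g_j\to1\ \text{ on }\{x\ge k_jt+\nu|t|\},\qquad f_j\to1\ \text{ on }\{x\le k_jt-\nu|t|\}.
\end{equation}
This remains true for all real $s$. Indeed, for $s\ge s_*$ Lemma \ref{lem} b) gives $g_j\to1$. In particular $f_j\to0$ at $s=s_*$, so $x>k_jt-\nu|t|$ there, and hence for all $s\ge s_*$. The case $s\le-s_*$ is symmetric.

\emph{Step 2: four inequalities.} Let $N$ be finite and $j\le K<N$, and put
\[
\omega^2=\max_{i\le K,\ i\ne j}\ \min(1-f_i,1-g_i),\qquad \epsilon=4Kk_1\omega^2+k_{K+1}.
\]
Let $i\le K$, $i\ne j$. By \eqref{fg}, either the part of $\varphi^i$ with indices $\ge n$ or the part with indices $\le n$ has norm at most $\omega$. Since $\varphi^i\perp\varphi^j$, the numbers $\varphi^i_n$, $\langle\varphi^i,\varphi^j_<\rangle$ and $\langle\varphi^i,\varphi^j_>\rangle$ are all at most $\omega$ in modulus. We claim that
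\begin{equation}\label{four}
0\le U-k_j\mu_j\le\epsilon,\quad k_jf_jg_j\le\epsilon,\quad g_j^2(U-\ell)\le\epsilon,\quad f_j^2(U-r)\le\epsilon .
\end{equation}
We use $J=\sum k_i\,\varphi^i\otimes\varphi^i$, in which the sum over $i>K$ has norm $k_{K+1}$.

The first inequality comes from $U=J_{nn}$. The second comes from $\langle\varphi^j_<,J\varphi^j_>\rangle=0$, which holds because $J$ is tridiagonal. For the third, $U-\ell$ is the minimum of $\langle y,Jy\rangle$ over vectors with $y_n=1$ and $y_<=0$. Let $e_n$ be the $n$-th basis vector and take $y=g_je_n-\varphi^j_n\varphi^j_>$. Then $\|y\|\le1$, $y\perp\varphi^j$, and $|\langle y,\varphi^i\rangle|\le2\omega$ for the other $i\le K$. So $g_j^2(U-\ell)\le\langle y,Jy\rangle\le\epsilon$. The fourth is symmetric. All four pass to the limit $N=\infty$.

\emph{Step 3: shape of the waves.} Let $\nu_j=\frac13\min_{i\ne j}|k_i-k_j|$ and $V_j=\{|x-k_jt|\le\nu_j|t|\}$. By \eqref{dec}, $\omega\to0$ uniformly on $V_j$ for each $K$. As $K$ is arbitrary, there is a positive $\eta=\eta_j(t)\to0$ such that on $V_j$
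\[
U-k_j\mu_j,\quad f_jg_j,\quad g_j^2(U-\ell),\quad f_j^2(U-r)\quad\text{are at most }\eta^3 .
\]
For large $|t|$, the sets $\Omega_-=\{f_j>\eta\}$ and $\Omega_+=\{g_j>\eta\}$ are disjoint and open in $V_j$. By \eqref{dec} they contain its left and right end, respectively. So $Z=V_j\setminus(\Omega_-\cup\Omega_+)$ is compact and nonempty. We let $\Lambda_j(t)$ be its convex hull, and put $\Lambda_j(t)=\{k_jt\}$ for smaller $|t|$. By \eqref{dec}, its points are $k_jt+o(|t|)$.

On $Z$ we have $U=k_j+O(\eta)$, and on $V_j$ we have $U\le k_j+\eta^3$. By \eqref{Ulr},
\[
0\le U+U_x\le2(U-\ell)\le2\eta\ \text{ on }\Omega_+,\qquad
0\le U-U_x\le2(U-r)\le2\eta\ \text{ on }\Omega_-,
\]
and $\rho\le\eta$ on both sets. By connectedness, the part of $V_j$ to the right of $\Lambda_j$ lies in $\Omega_+$, and the part to the left lies in $\Omega_-$. Integration gives $U=k_je^{-\dist(x,\Lambda_j)}+O(\eta)$ there.

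If $(y_1,y_2)\subset\Lambda_j$ is a component of $\Omega_+$, integration gives $U(x)\ge U(y_2)-2\eta$ on it, with $y_2\in Z$. Components of $\Omega_-$ are treated with $y_1$. Thus $U=k_j+O(\eta)$ on all of $\Lambda_j$.

Outside $V_1\cup\dots\cup V_K$, \eqref{dec} gives $\mu_i\to0$ for $i\le K$, so $\rho\le U\le k_{K+1}+o(1)$. The upper limit of the left side of \eqref{res} is therefore at most $k_{K+1}$, for every $K$. This proves \eqref{res}, and the claim on $\rho$ follows in the same way.

\emph{Step 4: width of the plateaus.} Let $k_i=i^{-\gamma}$ and $\kappa>\gamma+4$. Fix $j$, on which constants may now depend, and put $A=h\log^2h$. For $i\ne j$,
\[
\psi_i-\psi_j=(k_i^{-1}-k_j^{-1})\,(s-\zeta_i(t)),\qquad \zeta_i(t)=k_ik_jt+\text{const}_i,
\]
and $|k_i^{-1}-k_j^{-1}|\ge c$. Consider the times with $T\le|t|\le2T$ at which two of the $\zeta_i$, $i\le m_*$, are closer than $4A$. They have measure $O(h^2\cdot h^{\gamma+1}\cdot A)=o(T)$. We discard them.

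Take a point of $Z$ and let $\bar s$ be its value of $s$. By Lemma \ref{lem} b), $|\bar s|<s_*$. There $f_j,g_j\to0$, so \eqref{occ} gives $x=\psi_j+O(h\log h)$. Apply \eqref{occ} to the other levels $i\le m_*$, with $C'$ large. If $\psi_i-\psi_j\ge C'h\log h$, the level $i$ is filled with probability $1-O(h^{-2})$ for both $\PP_0$ and $\PP_1$. If $\psi_i-\psi_j\le-C'h\log h$, it is empty with that probability.

At most one level $i_0$ has $|\bar s-\zeta_{i_0}|<2A$. With probability tending to $1$, then, the states of all levels other than $i_0$ are determined, and the charge determines that of $i_0$. So there is a configuration $I_0\not\ni j$ on which $\PP_0$ concentrates, while $\PP_1$ concentrates on $I_0\cup\{j\}$. By the previous paragraph, $\psi_{i_0}-\psi_j\ge-C'h\log h$ if $i_0\in I_0$, and $\psi_{i_0}-\psi_j\le C'h\log h$ otherwise.

Now move $s$ away from $\bar s$ by a distance between $A/2$ and $A$. Choose the direction in which $\psi_{i_0}-\psi_j$ increases if $i_0\in I_0$, and decreases otherwise. (If there is no level $i_0$, either direction will do.) For all $i\le m_*$, $i\ne j$, we then have
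\[
\psi_i-\psi_j\ge cA\ \text{ if }i\in I_0,\qquad \psi_i-\psi_j\le-cA\ \text{ if }i\notin I_0 .
\]
Any other configuration of charge $0$ with $\max S\le m_*$ differs from $I_0$ in $p\ge1$ levels besides $j$. It fills as many levels as it empties. By \eqref{toggle}, its weight relative to $I_0$ is at most $\exp(-cpA+C(p+1)h\log h)$. There are at most $2m_*^p$ such configurations, so their total relative weight tends to $0$. Since $|s|\le s_*+A\le(2h)^{\kappa-\gamma}$, Lemma \ref{lem} a) disposes of the remaining ones.

The same argument applies to charge $1$ and $I_0\cup\{j\}$. Hence $\mu_j\to1$ uniformly on an $s$-interval of length $A/2$. Its image has length at least $A/(2k_1)$ and lies in $V_j$ by \eqref{dec}. On it $U\to k_j$, so by Step 3 it lies within distance $o(1)$ of $\Lambda_j(t)$. As $A/|t|^{1/\kappa}\to\infty$, the proof is complete.
\end{proof}

\noindent{\bf Remarks. 1)} By \eqref{res}, the solution determines the sequence $k_j$. So the family of Theorem \ref{thm:smooth} is infinite dimensional.

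\noindent{\bf 2)} The choice $k_j=j^{-6}$, $\theta_j=j^{11}$ satisfies $\gamma+4<\kappa<2\gamma$. It gives a solution of \eqref{ch2} that is real analytic, belongs to every Sobolev space and exists for all real times. Its leading wave is asymptotically constant on intervals of unbounded length, so it does not resolve into peakons. We have not determined the widths of the plateaus for the other sequences allowed by \eqref{hyp}.

\end{document}
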